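\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{A short proof of the isocapacitary criterion\\ for difference seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} Maz'ya described, in terms of capacities of pairs of sets, the measures for which the $L_q$-norm of $u(x)-u(y)$ is dominated by the $L_p$-norm of $\nabla u$, $q>p>1$. This theorem is derived here from one test function and one telescoping sum. The constant obtained is explicit and has the sharp order of growth as $q\to p$.
\par
\endgroup

\bigskip\noindent
{\small{\it Mathematics Subject Classification (2020)}: Primary 46E35; Secondary 26D10, 31C15}

\medskip\noindent
{\small{\it Key words}: isocapacitary inequalities, difference seminorms, truncation, dyadic intervals}

\section{Introduction}

Many Sobolev type inequalities can be verified by comparing a measure with a capacity \cite{M1}, \cite{M2}. In \cite{M3}, Maz'ya found a criterion of this kind for the inequality
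\begin{equation}\label{main}
\Bigl(\int_\Omega\int_\Omega |u(x)-u(y)|^q\,\mu(dx,dy)\Bigr)^{1/q}\leq C\,\|\nabla u\|_{L_p(\Omega)},
\end{equation}
whose characterization had been an open question even in one dimension (Problem 3 in \cite{KMP}). His Theorem 4 states that, for $q>p>1$, inequality (\ref{main}) is equivalent to an estimate of $\mu(F_1\times F_2)$ by the $p$-capacity of the pair $(F_1,F_2)$. That theorem is the subject of this note.

\smallskip

The proof in \cite{M3}, the only earlier one known to us, reparametrizes the values of $u$ by an integral over its level surfaces. Two lemmas from \cite{M2}, resting on the co-area formula, express the energy and estimate the capacities in the new variable. After two integrations by parts the problem is reduced to Bliss' inequality and to the estimate
\begin{equation}\label{besov}
\int\!\!\int \frac{|f(s)-f(t)|^q}{|s-t|^{2+q(p-1)/p}}\,ds\,dt\leq c\,\|f'\|_{L_p}^q
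\end{equation}
in one variable, which is obtained by duality from an embedding theorem for Besov spaces.

\smallskip

None of these tools appears in the proof given in Sect. 2. Every interval $J$ of values of $u$ determines a pair of sets, and truncation bounds the measure of their product by the energy of $u$ over $J$. These bounds cannot be summed over all dyadic intervals, since the same energy is counted on every scale. However, one may truncate just as well on {\it the half of $J$ which carries less energy}, and then the sum telescopes. The only result quoted in the proof is Sard's theorem, and it serves only to restrict the criterion to sets with smooth boundaries.

\smallskip

The truncation method is due to Maz'ya \cite{M1}; see also \cite{BCLS}, \cite{Ha} and, for a recent account, Appendix A in \cite{LW}. In its usual form it involves only the levels $2^k$, which suffice for estimating $u$ itself but not its differences. The other two devices are also known in different contexts. Charging a subdivision to its smaller part is familiar from Hopcroft's algorithm \cite{Ho}, and telescoping a convex function along the dyadic tree is the simplest instance of the Bellman function method \cite{NTV}. Our contribution is to combine them and apply them to (\ref{main}).

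\smallskip

Sect. 3 and 4 are not needed for the proof. In Sect. 3 we check that our constant has the right order as $q\to p$, and recover (\ref{besov}) as a consequence of the theorem. In Sect. 4 the gradient in (\ref{main}) is replaced by a second difference seminorm.

\section{Proof of the criterion (the case $q>p$)}

Let $\Omega$ be an open subset of a Riemannian manifold and let $\mu$ be any non-negative Borel measure on $\Omega\times\Omega$. We denote the left-hand side of (\ref{main}) by $\langle u\rangle_{q,\mu}$. For disjoint sets $F_1$, $F_2$, closed in $\Omega$, put
$$
{\rm cap}_p(F_1,F_2;\Omega)=\inf\Bigl\{\int_\Omega|\nabla v|^p dx:\ v\in C^\infty(\Omega),\ v\geq 1\ {\rm on}\ F_1,\ v\leq 0\ {\rm on}\ F_2\Bigr\}.
$$
The functions $v$ in this definition will be called admissible. The isocapacitary condition reads
\begin{equation}\label{iso}
\mu(F_1\times F_2)^{p/q}\leq B\,{\rm cap}_p(F_1,F_2;\Omega).
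\end{equation}
Here and below $B$ and $C$ are positive constants, and $r=q/p$.

\medskip

{\bf Theorem 1} (Theorem 4 in \cite{M3}, with explicit constants). {\it Let $1\leq p<q<\infty$.

{\rm (i)} If $(\ref{iso})$ holds for all pairs of disjoint sets $F_1$, $F_2$, closed in $\Omega$ and having smooth $\Omega\cap\partial F_i$, then $(\ref{main})$ holds for all $u\in C^\infty(\Omega)$ with
\begin{equation}\label{const}
C=8\,(2^{r-1}-1)^{-1/q}\,B^{1/p}.
\end{equation}

{\rm (ii)} If $(\ref{main})$ holds for all $u\in C^\infty(\Omega)$, then $(\ref{iso})$ holds with $B=C^p$ for all pairs of disjoint sets closed in $\Omega$.}

\medskip

We need one elementary inequality. Let ${\cal D}$ be the family of dyadic intervals $[j2^k,(j+1)2^k)$, $j,k\in\mathbb{Z}$. The length of an interval $J$ is denoted by $|J|$ and its two halves by $J'$ and $J''$.

\medskip

{\bf Lemma.} {\it Let $r>1$ and let a non-negative function $e$ on ${\cal D}$ satisfy
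\begin{equation}\label{add}
e(J')+e(J'')\leq e(J),\qquad \sum_{|J|=2^k}e(J)\leq E<\infty
\end{equation}
for all $J$ and $k$. (For instance, $e$ may be a measure on $\mathbb{R}$ of total mass $E$.) Then}
$$
\sum_{J\in{\cal D}}\min\{e(J'),e(J'')\}^r\leq\frac{E^r}{2^r-2}.
$$

{\bf Proof.} For $s\geq0$ the function $t\mapsto (s+t)^r-s^r-t^r$ is non-decreasing, so it is at least $(2^r-2)s^r$ when $t\geq s$. Hence
$$
(2^r-2)\min\{e(J'),e(J'')\}^r\leq e(J)^r-e(J')^r-e(J'')^r.
$$
Put $S_k=\sum_{|J|=2^k}e(J)^r$, so that $0\leq S_k\leq E^r$. The right-hand sides with $|J|=2^k$ add up to $S_k-S_{k-1}$, and the sum of these differences over $|k|\leq N$ is $S_N-S_{-N-1}\leq E^r$. Let $N\to\infty$. $\square$

\medskip

{\bf Proof of Theorem 1.} {\it Sufficiency.} We may assume that $E:=\int_\Omega|\nabla u|^p dx$ is finite. For an interval $J=[a,b)$ set
$$
e(J)=\int_{u^{-1}(J)}|\nabla u|^p dx,\qquad P_J=\{(x,y):\ u(x)\geq b,\ u(y)\leq a\}.
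$$
We first show that
\begin{equation}\label{trunc}
|J|^q\,\mu(P_J)\leq B^r e(J)^r.
\end{equation}
Let $0<\ell<|J|$. By Sard's theorem \cite{Sa}, the critical values of a $C^\infty$ function form a set of measure zero. So $u$ has regular values $\alpha,\beta\in J$ with $\beta-\alpha>\ell$, and the sets $F_1=\{u\geq\beta\}$, $F_2=\{u\leq\alpha\}$ have smooth boundaries in $\Omega$. Take $\varphi\in C^\infty(\mathbb{R})$ equal to $0$ on $(-\infty,\alpha]$, equal to $1$ on $[\beta,\infty)$, and such that $|\varphi'|\leq1/\ell$. Then $\varphi(u)$ is admissible for $(F_1,F_2)$, and $P_J\subset F_1\times F_2$. By (\ref{iso}),
$$
\mu(P_J)^{p/q}\leq B\int_\Omega|\nabla\varphi(u)|^p dx\leq B\,\ell^{-p}e(J),
$$
and (\ref{trunc}) follows as $\ell\to|J|$.

\smallskip

Since $P_J$ is contained in both $P_{J'}$ and $P_{J''}$, we may apply (\ref{trunc}) to either half of $J$. This gives
\begin{equation}\label{half}
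|J|^q\,\mu(P_J)\leq 2^qB^r\min\{e(J'),e(J'')\}^r.
\end{equation}

If $u(x)>u(y)$, choose $k$ so that $2\cdot2^k\leq u(x)-u(y)<4\cdot2^k$. The segment $[u(y),u(x)]$ then contains an interval $J\in{\cal D}$ of length $2^k$. For this interval, $(x,y)\in P_J$ and $u(x)-u(y)<4|J|$. Therefore, by (\ref{half}) and the Lemma,
$$
\int_\Omega\int_\Omega\bigl(u(x)-u(y)\bigr)_+^q\,\mu(dx,dy)\leq 4^q\sum_{J\in{\cal D}}|J|^q\mu(P_J)\leq\frac{8^qB^rE^r}{2^r-2}.
$$
Adding the same inequality for $-u$, we obtain (\ref{main}) with the constant (\ref{const}).

\smallskip

{\it Necessity} (as in \cite{M3}). If $v$ is admissible for $(F_1,F_2)$, then $v(x)-v(y)\geq1$ on $F_1\times F_2$. Thus
$$
\mu(F_1\times F_2)^{p/q}\leq\langle v\rangle_{q,\mu}^p\leq C^p\int_\Omega|\nabla v|^p dx,
$$
and we take the infimum over $v$. $\square$

\medskip

{\bf Remark 1.} The proof includes $p=1<q$. For $p=1$, Theorem 3 in \cite{M3} gives an isoperimetric criterion with the exact constant, valid also for $q=1$. That separate result is not reproved here.

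\section{Sharpness of the constant as $q\to p$}

By Theorem 1, the best constants in (\ref{main}) and (\ref{iso}) satisfy
\begin{equation}\label{upper}
B^r\leq C^q\leq\frac{8^q}{(r-1)\log2}\,B^r.
\end{equation}
For each $p>1$ the order $(r-1)^{-1}$ cannot be lowered. We show this with the measure from (\ref{besov}), which for $q=p$ is the counterexample of Sect. 6 in \cite{M3}. The decomposition into intervals used below is close to the proof of Corollary 5 there.

\medskip

{\bf Example.} Let $q\geq p>1$, $\Omega=\mathbb{R}$, and
$$
\mu(dx,dy)=|x-y|^{-2-\gamma}\,dx\,dy,\qquad\gamma=r(p-1).
$$
Given disjoint closed sets $F_1$ and $F_2$, call a bounded component $G=(a,b)$ of $\mathbb{R}\backslash(F_1\cup F_2)$ a gap if one of its end points lies in $F_1$ and the other in $F_2$. Put $Q_G=(-\infty,a]\times[b,\infty)$ if $a\in F_1$, and $Q_G=[b,\infty)\times(-\infty,a]$ otherwise.

The sets $Q_G$ cover $F_1\times F_2$. Indeed, let $x\in F_1$, $y\in F_2$ and, say, $x<y$. Then $b=\min(F_2\cap[x,y])$ and $a=\max(F_1\cap[x,b])$ are the end points of a gap $G$ with $(x,y)\in Q_G$.

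Direct integration gives $\gamma(\gamma+1)\,\mu(Q_G)=|G|^{-\gamma}$. By H\"older's inequality, every admissible $v$ satisfies $\int_G|v'|^pdx\geq|G|^{1-p}$ on each gap. Consequently,
$$
\gamma(\gamma+1)\,\mu(F_1\times F_2)\leq\sum_G|G|^{r(1-p)}\leq\Bigl(\sum_G|G|^{1-p}\Bigr)^r\leq{\rm cap}_p(F_1,F_2;\mathbb{R})^r.
$$
Since $\gamma\geq p-1$, condition (\ref{iso}) holds with $B^r=1/(p(p-1))$. In particular, for $q>p$, Theorem 1 yields (\ref{besov}) for smooth functions on $\mathbb{R}$.

\smallskip

Now take $u\in C^\infty(\mathbb{R})$ with $u(x)=x$ on $[0,1]$ and $\int_{\mathbb{R}}|u'|^pdx\leq2$. For $q>p$,
$$
\langle u\rangle_{q,\mu}^q\geq\int_0^1\int_0^1|x-y|^{r-2}dx\,dy=\frac{2}{r(r-1)}.
$$
Hence the best constants for this measure satisfy
$$
C^q\geq\frac{2^{1-r}\,p(p-1)}{r(r-1)}\,B^r,
$$
which matches (\ref{upper}) as $r\to1$, up to a factor depending only on $p$. For $q=p$ the last integral diverges, so that (\ref{iso}) holds while (\ref{main}) fails. $\square$

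\medskip

{\bf Remark 2.} For $q=p$, condition (\ref{iso}) characterizes the weak form of (\ref{main}). The proof of (\ref{trunc}) is valid for $q=p$ and for every interval $J$. Divide $\mathbb{R}$ into intervals $J$ of length $\lambda/2$. The corresponding sets $P_J$ cover all pairs with $u(x)-u(y)\geq\lambda$. Summing (\ref{trunc}) for $u$ and for $-u$, we find
$$
\lambda^p\,\mu\bigl(\{(x,y):|u(x)-u(y)|\geq\lambda\}\bigr)\leq2^{p+1}B\int_\Omega|\nabla u|^pdx,\qquad\lambda>0.
$$
Conversely, such an estimate with $\lambda=1$, applied to admissible functions, gives (\ref{iso}) with the constant standing on its right-hand side. For the measure of the Example this is the one-dimensional case of an inequality of Nguyen \cite{Ng}.

\section{Comparison of two difference seminorms}

Since level surfaces are not used in an essential way, the argument also applies to nonlocal energies. Truncation of such energies goes back at least to \cite{BCLS} and \cite{M4}.

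Let $X$ be a measurable space and let $\mu$, $\eta$ be non-negative measures on $X\times X$. Let ${\cal F}$ be a class of measurable real functions on $X$ such that $\varphi(u)\in{\cal F}$ whenever $u\in{\cal F}$ and $\varphi$ is Lipschitz. For disjoint measurable sets define
$$
{\rm cap}_{p,\eta}(F_1,F_2)=\inf\bigl\{\langle v\rangle_{p,\eta}^p:\ v\in{\cal F},\ v\geq1\ {\rm on}\ F_1,\ v\leq0\ {\rm on}\ F_2\bigr\},
$$
where $\inf\emptyset=\infty$.

\medskip

{\bf Theorem 2.} {\it Let $1\leq p<q<\infty$. If
\begin{equation}\label{iso2}
\mu(F_1\times F_2)^{p/q}\leq B\,{\rm cap}_{p,\eta}(F_1,F_2)
\end{equation}
for all disjoint measurable $F_1$, $F_2$, then $\langle u\rangle_{q,\mu}\leq C\langle u\rangle_{p,\eta}$ for all $u\in{\cal F}$, with $C$ given by $(\ref{const})$. Conversely, the last inequality implies $(\ref{iso2})$ with $B=C^p$.}

\medskip

{\bf Proof.} {\it Sufficiency.} Suppose that $E:=\langle u\rangle_{p,\eta}^p<\infty$. For $J=[a,b)$ put
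$$
u_J=\min\{(u-a)_+,\,b-a\},\qquad e(J)=\langle u_J\rangle_{p,\eta}^p.
$$
The number $|u_J(x)-u_J(y)|$ is the length of the part of $J$ lying between $u(x)$ and $u(y)$, so it is additive in $J$. As $p\geq1$, this implies (\ref{add}). The function $u_J/|J|$ is admissible for the pair $(\{u\geq b\},\{u\leq a\})$, and so (\ref{iso2}) gives (\ref{trunc}). The rest of the proof of Theorem 1 uses only (\ref{add}) and (\ref{trunc}).

\smallskip

{\it Necessity} follows by substituting admissible functions, as in Theorem 1. $\square$

\end{document}
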